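\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ks}{\mathfrak{ks}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\AI}{A_\infty}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A short proof of the multi-crescent Cardy identity]{Pairings in mirror symmetry:\\ a short proof of the multi-crescent Cardy identity}
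\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Lee and Shin proved a multi-crescent Cardy identity, which expresses the boundary-bulk map of a mirror matrix factorization in terms of Floer theory. They used it to compare the pairings on the two sides of mirror symmetry.

We give short proofs of these results. The algebraic part of the identity comes from one $\AI$-relation and one vanishing lemma for supertraces. For $\PP^1_{3,3,3}$ the comparison of closed pairings reduces to $\eta^2\cdot\eta^{10}=\eta^{12}$, and no computer verification is needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The Floer potential $W$ of a Lagrangian $\LL$ in a compact symplectic manifold $M$ defines a Landau-Ginzburg mirror of $M$. Both sides of this mirror pair have a closed and an open sector, and each sector carries a pairing.

The closed pairings are the Poincar\'e pairing on $QH^*(M)$ and the residue pairing on the Jacobian ring $J=Jac(W)$. The two rings are related by the Kodaira-Spencer map $\ks$, constructed by Fukaya-Oh-Ohta-Ono \cite{FOOO} for toric manifolds and by Amorim-Cho-Hong-Lau \cite{ACHL} for orbifold spheres. The open pairings are the Floer pairing and the Kapustin-Li pairing \cite{KL}. The two categories are related by the localized mirror functor $\CF$ of Cho-Hong-Lau \cite{CHL,CHL2}.

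Cho-Lee-Shin \cite{CLS} compare these pairings by means of the diagram
\begin{equation}\label{diagram}
\xymatrix@C=5em{
HF(L,L)\ar[r]^-{OC}\ar[d]_{\CF}\ar@{-->}[dr]^-{B} & QH^*(M)\ar[d]^{I\circ\ks}\\
H^*\End(\CF(L))\ar[r]_-{\tau} & J\,dx .}
\end{equation}
Here $dx=dx_1\cdots dx_n$, $\tau$ is the boundary-bulk map, and $B$ is their $B$-invariant. The map $I$ is multiplication by $c\,dx$, where $c=vol^{Floer}/vol$. The critical points of $W$ are isolated, as required by the result of \cite{PV} on which \cite{CLS} relies. The commutativity of \eqref{diagram} is the \emph{multi-crescent Cardy identity}.

\begin{theorem}[{\cite[Theorem 1.1]{CLS}}]\label{thm:A}\leavevmode
\begin{enumerate}
\item For every $M$, $\LL$ and $L$ we have $\tau\circ\CF=B$.
\item For torus fibers of a compact toric manifold we have $I\circ\ks\circ OC=B$.
\end{enumerate}
\end{theorem}

Part (1), which contains the main theorem \cite[Theorem 5.2]{CLS}, is proved in Theorem \ref{thm:main} and Corollary \ref{cor:main}. The original proof rebrackets an $n$-fold product step by step and controls the error terms at each step. It then imports an antisymmetry theorem, which Polishchuk-Vaintrob \cite{PV} deduce from their computation of the categorical boundary-bulk map. We pass to $J$ at the outset, where the rebracketing is just the multiplicativity of a module structure. Antisymmetry comes from Lemma \ref{lem:van}: a supertrace of derivatives of the differential vanishes as soon as one direction is missing. The device in that lemma, moving the differential around a supertrace and cancelling by a regular sequence, is due to Dyckerhoff-Murfet \cite[Appendix A]{DM}.

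Part (2) is Theorem \ref{thm:ks}. Here, as in \cite{CLS}, it rests on the duality and the Cardy relation of \cite{FOOO}. We recall these in Section \ref{sec:ks} and do not reprove them.

We then turn to the pairings. Let $QH^*(M)_\LL$ be the direct factor of $QH^*(M)$ that $\ks$ identifies with $J$.

\begin{theorem}[{\cite[Proposition 1.2, Theorem 1.4]{CLS}}]\label{thm:B}
Suppose either that $M$ is toric, $\LL$ is a torus fiber and $W$ is Morse, or that $M=\PP^1_{3,3,3}$ and $\LL$ is the Seidel Lagrangian. Put $\sigma=1$ in the first case and $\sigma=-1$ in the second.
\begin{enumerate}
\item (Closed pairings) For $v,w\in QH^*(M)_\LL$,
\[ \langle v,w\rangle_M=\sigma\Res\big(c^2\,\ks(v)\,\ks(w)\,dx\big). \]
\item (Open pairings) For $v\in HF(L,K)$ and $w\in HF(K,L)$,
\[ \langle v,w\rangle_L=c\,\langle\CF(v),\CF(w)\rangle_{KL}. \]
In the toric case $L$ is the fiber $\LL$ at a critical point, and $c$ is evaluated there. For $\PP^1_{3,3,3}$ this part assumes the Cardy relation, as \cite{CLS} does.
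\end{enumerate}
For nef toric manifolds $c=1$. For $\PP^1_{3,3,3}$, $c=\sum_{k\in\Z}(-1)^kq^{(6k+1)^2}$ is Dedekind's $\eta$-function.
\end{theorem}

\begin{remark}
We use Grothendieck's residue throughout, which changes the look of two formulas. First, the residue computed in \cite[\S 9]{CLS} is the negative of Grothendieck's, and this absorbs $\sigma$. The same sign is built into the residue pairing in \cite{Lee}. Second, \cite{CLS} writes $c^2$ in (2). That is the factor obtained when $\tau$ is converted into a function by $I^{-1}$. With the usual Kapustin-Li formula the exponent has to be $1$, since replacing a coordinate $x_1$ by $x_1/s$ multiplies $c$ by $s$ and $\langle\,,\rangle_{KL}$ by $s^{-1}$.
\end{remark}

For $\PP^1_{3,3,3}$, the proof of (1) in \cite{CLS} uses an explicit change of generators in the residue. It ends with an identity of modular forms of level $576$, due to D.~Kim and checked by computer. Lee \cite{Lee} avoids that identity, and treats two further orbispheres, by computing products in orbifold Jacobian algebras. We normalize the residue by the Hessian, as Lee does, and then observe that each factor in the identity is a power of $\eta$.

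\section{Localized mirror functor and $B$-invariant}
We work over the complex Novikov field $\Lambda$, in a strictly unital filtered $\AI$-category with the sign conventions of \cite{CLS}. Let $b=b(x_1,\dots,x_n)$ be the family of weak Maurer-Cartan elements on $\LL$. Let $R$ be the ring of functions on its parameter space, $W\in R$ the potential, and $J=R/(\partial_1W,\dots,\partial_nW)$, where $\partial_i=\partial/\partial x_i$.

Since $J$ is the product of its local factors, we may always replace $R$ by its completion at a critical point, which is a power series ring. There the toric variables $y_i=e^{x_i}$ and the $x_i$ are interchangeable. So the case in which $L$ and $\LL$ are the same torus needs no separate treatment.

Let $L$ be an object with potential value $\lambda\in\Lambda$, and consider the finite free $R$-modules
\[ A=CF((\LL,b),(\LL,b)),\qquad E=CF(L,(\LL,b)). \]
All operations $m_k$ include the insertions of bounding cochains. The curvatures are multiples of units, so they enter only the $\AI$-relation with one input. Writing $D$ for $m_1$ on $E$, this relation is $D^2=W-\lambda$. The mirror functor is given by $\CF(L)=(E,-D)$ and $\CF(\alpha)=m_2(\alpha,\cdot)$. It is a chain map on morphisms and respects $m_2$ on cohomology \cite{CHL}.

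Put $X_i=\partial_ib$. Differentiating $m_0$ and $D$ (for holonomy variables, by the divisor axiom) gives
\begin{equation}\label{eq:der}
m_1(X_i)=\partial_iW\cdot\be,\qquad \partial_iD=m_2(\cdot,X_i).
\end{equation}
We write $ua=(-1)^{|u|}m_2(u,a)$. For this product $m_1$ obeys the usual Leibniz rule. For $a\in A$ define $\rho(a)\in\End_R(E)$ by
\[ \rho(a)u=(-1)^{|a||u|}ua. \]
In particular $\rho(X_i)=\partial_iD$.

\begin{definition}
Put $\Omega=X_n(X_{n-1}(\cdots X_1))$ and $c=\int_\LL\Omega$. For a cocycle $\alpha\in CF(L,L)$ and a closed $f\in\End_R(E)$, define elements of $J\,dx$ by
\begin{align*}
B(\alpha)&=(-1)^{n(n-1)/2}\str\big(\CF(\alpha)\rho(\Omega)\big)\,dx,\\
\tau(f)&=\frac1{n!}\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\str\big(f\,\partial_{\pi(1)}D\cdots\partial_{\pi(n)}D\big)\,dx.
\end{align*}
\end{definition}

These are the definitions of \cite{CLS}, whose class $[X_n,\dots,X_1]$ is $(-1)^{n-1}\Omega$. We write $\Res(h\,dx)$ for the Grothendieck residue of $h\,dx/\partial_1W\cdots\partial_nW$. The open pairings are
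\[ \langle v,w\rangle_L=\int_Lm_2(v,w),\qquad \langle f,g\rangle_{KL}=\Res\tau(m_2(f,g)), \]
where $m_2(f,g)=(-1)^{|f|}fg$.

\section{Boundary-bulk map and $B$-invariant}
Fix a closed homogeneous $f\in\End_R(E)$. Brackets denote graded commutators, and $\str$ vanishes on them. The following is \cite[Theorem 5.2]{CLS}. It needs no hypothesis on $W$.

\begin{theorem}\label{thm:main}
In $J$ we have
\[ \str(f\,\partial_1D\cdots\partial_nD)=(-1)^{n(n-1)/2}\str(f\rho(\Omega)). \]
Both sides depend only on the cohomology class of $f$.
\end{theorem}

For $v\in\Lambda^n$ write $\partial_v=\sum v_i\partial_i$, and put
\[ T(v_1,\dots,v_k)=\str(f\,\partial_{v_1}D\cdots\partial_{v_k}D). \]

\begin{lemma}\label{lem:van}
If $v_1,\dots,v_k$ do not span $\Lambda^n$, then $T(v_1,\dots,v_k)=0$ in $J$.
\end{lemma}

Together they give Theorem \ref{thm:A}(1).

\begin{corollary}\label{cor:main}
The map $B$ is well defined on $HF(L,L)$, and $B=\tau\circ\CF$.
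\end{corollary}
\begin{proof}
By the lemma, the multilinear form $T(v_1,\dots,v_n)$ is alternating in $J$. So the $n!$ terms in $\tau(f)$ are equal. Now apply the theorem to $f=\CF(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Tensor everything with $J$. As $D^2$ is a scalar, $\End_J(E\otimes J)$ is a dg algebra with differential $[D,\cdot]$, and $\str$ descends to its cohomology $H$. For cocycles $a,a'\in A\otimes J$, the operator $\rho(a)$ is closed by the Leibniz rule. The $\AI$-relation with inputs $(u,a,a')$ reads
\[ (-1)^{|a||a'|}\rho(a')\rho(a)-\rho(aa')=[D,h],\qquad h(u)=(-1)^{(|a|+|a'|)|u|+|a|+1}m_3(u,a,a'). \]
So $\rho$ is a graded anti-homomorphism from cocycles to $H$. The $X_i$ are odd cocycles by \eqref{eq:der}, hence
\[ \rho(\Omega)=(-1)^{n(n-1)/2}\rho(X_1)\cdots\rho(X_n)=(-1)^{n(n-1)/2}\partial_1D\cdots\partial_nD\quad\text{in }H. \]
Multiply by the class of $f$ and take supertraces.
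\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:van}]
Choose a basis $u_1,\dots,u_n$ of $\Lambda^n$ such that every $v_j$ lies in the span of $u_1,\dots,u_{n-1}$. Differentiating $D^2=W-\lambda$ gives $[D,\partial_vD]=\partial_vW$. Expanding
\[ \str[D,\,f\,\partial_{u_n}D\,\partial_{v_1}D\cdots\partial_{v_k}D]=0 \]
by the Leibniz rule therefore shows that
\[ \partial_{u_n}W\cdot T(v_1,\dots,v_k)\in(\partial_{u_1}W,\dots,\partial_{u_{n-1}}W). \]
At an isolated critical point $\partial_{u_1}W,\dots,\partial_{u_n}W$ is a regular sequence. So $T(v_1,\dots,v_k)$ itself lies in this ideal.
\end{proof}

\begin{remark}\label{rem:inv}
An isomorphism $L\cong L'$, such as one coming from a Hamiltonian isotopy, induces a homotopy equivalence $p:E'\to E$. Differentiating $Dp=pD'$ shows that $p$ intertwines $\partial_iD'$ and $\partial_iD$ up to homotopy. So $B=\tau\circ\CF$ is the same for $L$ and $L'$. In particular, a torus fiber may be replaced by a transverse perturbation of itself, as in \cite{CLS}.
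\end{remark}

\section{Kodaira-Spencer map and Cardy relation}\label{sec:ks}
Let $d=\dim\LL$ and $\sigma=(-1)^{(n(n-1)-d(d-1))/2}$. A torus fiber has $d=n$ and $\sigma=1$. The Seidel Lagrangian has $d=1$, $n=3$ and $\sigma=-1$.

For toric $M$ we use the cyclically symmetric model of \cite[\S3.2]{FOOO}. The family $b$ is carried over to it from the $T^n$-equivariant model. We need three facts, which are also the inputs of \cite{CLS}. In them $\alpha\in HF(L,L)$, $v\in QH^*(M)$, and $a$ is a cocycle of $A\otimes J$.

\begin{enumerate}
\item[(i)] \cite[Theorem 1.1.1]{FOOO} The map $\ks$ is a ring homomorphism that identifies a direct factor $QH^*(M)_\LL$ with $J$.
\item[(ii)] \cite[Theorem 3.3.8]{FOOO} The map $OC$ is adjoint to the closed-open map, which is unital and equals $\ks(v)\be$ on $(\LL,b)$. Thus
\[ \langle1,OC(\alpha)\rangle_M=\int_L\alpha,\qquad \langle v,OC(a)\rangle_M=\ks(v)\int_\LL a. \]
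\item[(iii)] (Cardy relation, \cite[Theorem 3.4.1]{FOOO}) If $|\alpha|\equiv|a|\equiv d \bmod 2$, then
\[ \langle OC(\alpha),OC(a)\rangle_M=(-1)^{d(d-1)/2}\sum_{i,j}g^{ij}\langle m_2(e_i',\alpha),m_2(e_j,a)\rangle_{PD}. \]
Here $e_j$ and $e_i'$ are bases of $E$ and $CF((\LL,b),L)$, and $\sum_i\langle e_k,e_i'\rangle_{PD}\,g^{ij}=\delta_{kj}$.
\end{enumerate}

In \cite{FOOO}, (iii) is stated with the same bounding cochain on both boundary circles of the annulus, and this case suffices for Section \ref{sec:morse}. Like \cite[\S6.2]{CLS}, we allow two different bounding cochains. See \cite[\S20]{AFOOO} for the Cardy relation between two collections of Lagrangians. For $\PP^1_{3,3,3}$, (i) is proved in \cite{ACHL}, while (ii) and (iii) are assumed and are used only for the open pairing.

\begin{theorem}\label{thm:ks}
We have $B(\alpha)=\sigma\,c\,\ks(OC(\alpha))\,dx$.
\end{theorem}
\begin{proof}
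Both sides vanish by parity unless $|\alpha|\equiv d$. We first note that the sum in (iii) is $\str(\CF(\alpha)\rho(a))$. Its nonzero terms have $|e_i'|+|e_j|\equiv d$. Cyclic symmetry says that $\langle u_3,u_1u_2\rangle_{PD}$ is invariant under cyclic permutations, with Koszul signs. Hence
\[ \langle m_2(e_i',\alpha),m_2(e_j,a)\rangle_{PD}=(-1)^d\langle e_i',\alpha(e_ja)\rangle_{PD}=(-1)^{|e_j|}\langle\CF(\alpha)\rho(a)e_j,e_i'\rangle_{PD}, \]
and contraction with $g^{ij}$ gives the supertrace. Now take $a=\Omega$ and $v=OC(\alpha)$ in (ii) and (iii):
\[ c\,\ks(OC(\alpha))=\langle OC(\alpha),OC(\Omega)\rangle_M=(-1)^{d(d-1)/2}\str(\CF(\alpha)\rho(\Omega)).\qedhere \]
\end{proof}

This proves Theorem \ref{thm:A}(2). It also reduces the open pairing to the closed one.

\begin{corollary}\label{cor:open}
Suppose that Theorem \ref{thm:B}(1) holds and that $OC$ maps $HF(L,L)$ into $QH^*(M)_\LL$. Then
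\[ \langle v,w\rangle_L=\Res\big(c\,\tau(m_2(\CF(v),\CF(w)))\big). \]
\end{corollary}
\begin{proof}
Put $\alpha=m_2(v,w)$. By (ii), the closed formula, Theorem \ref{thm:ks} and Corollary \ref{cor:main},
\[ \int_L\alpha=\int_MOC(\alpha)=\sigma\Res\big(c^2\ks(OC(\alpha))\,dx\big)=\Res\big(c\,\tau(\CF(\alpha))\big).\qedhere \]
\end{proof}

Since $\ks$ is a ring homomorphism, Theorem \ref{thm:B}(1) is in turn equivalent to
\begin{equation}\label{eq:trace}
\int_Mv=\sigma\Res\big(c^2\ks(v)\,dx\big)\qquad\text{for }v\in QH^*(M)_\LL.
\end{equation}

\section{The case of Morse singularities}\label{sec:morse}
Let $M$ be toric and let $\xi$ be a nondegenerate critical point of $W$. Let $1_\xi\in QH^*(M)$ be the corresponding idempotent and put $\theta=\int_M1_\xi$. This number is nonzero because the Poincar\'e pairing is nondegenerate. The computation below is a shortened form of that of the $Z$-invariant in \cite{FOOO,CLS}.

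\begin{prop}
We have $\theta=c(\xi)^2/\det\Hess W(\xi)$. If $M$ is nef, then $c=1$.
\end{prop}
\begin{proof}
Take $L=(\LL,\xi)$ and evaluate everything at $\xi$. By (ii),
\begin{equation}\label{eq:oc}
OC(\alpha)=\theta^{-1}\Big(\int_L\alpha\Big)1_\xi,\qquad\text{so}\qquad B(\alpha)=c\,\theta^{-1}\Big(\int_L\alpha\Big)dx
\end{equation}
by Theorem \ref{thm:ks}. A linear change of coordinates of determinant one preserves $B=\tau\circ\CF$, hence also $c$. So we may assume that the Hessian is diagonal, with entries $\kappa_i$.

At $\xi$, the module $E$ is $HF(L,L)$. It has rank $2^n$ and is generated by the $X_i$. Differentiating \eqref{eq:der} gives the Clifford relations $X_iX_j+X_jX_i=-\kappa_i\delta_{ij}$ of \cite{Cho}. Thus
\[ \Omega u=(-1)^{(n-1)|u|}u\Omega,\qquad \Omega^2=(-1)^{n(n-1)/2}\prod_i(-\kappa_i/2). \]
It follows that $\CF(\Omega)\rho(\Omega)u=(-1)^{n+|u|}\Omega^2u$. Taking the supertrace gives $B(\Omega)=\kappa_1\cdots\kappa_n\,dx$. But \eqref{eq:oc} gives $B(\Omega)=c^2\theta^{-1}dx$, which proves the formula.

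If $M$ is nef, every nonconstant stable disc on $\LL$ has Maslov index at least two \cite{CO}. So each quantum correction, to a product or to the family $b$, lowers the degree by at least two. Hence the $X_i$ are the standard generators of $H^1(\LL)$, and the top part of $\Omega$ is $X_1\cup\dots\cup X_n$.
\end{proof}

If $W$ is Morse, the $1_\xi$ form a basis of $QH^*(M)_\LL$, and $\Res(\ks(1_\xi)\,dx)=1/\det\Hess W(\xi)$. So the proposition is \eqref{eq:trace}. By \eqref{eq:oc}, Corollary \ref{cor:open} applies to $L=(\LL,\xi)$, and the form whose residue is taken there is supported at $\xi$. This proves Theorem \ref{thm:B} for toric manifolds.

\section{Residue pairing for $\PP^1_{3,3,3}$}
The Seidel Lagrangian has odd generators $X,Y,Z$ with dual generators $\bar X,\bar Y,\bar Z$, and $b=xX+yY+zZ$. Let $q$ be the Novikov weight of the minimal triangle, and let a dot denote $q\,\partial_q$. By \cite{CHL},
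\begin{gather*}
W=\phi\,(x^3-y^3+z^3)+\psi\,xyz,\\
\phi=\sum_{k\in\Z}(-1)^{k+1}(k+\tfrac12)q^{(6k+3)^2},\qquad \psi=\sum_{k\in\Z}(-1)^{k+1}(6k+1)q^{(6k+1)^2}.
\end{gather*}
By \cite{CHL,ACHL}, $\ks:QH^*(M)\to J$ is a ring isomorphism and $\ks(pt)=\frac18\dot W$.

In the universal cover, $\LL$ becomes three families of parallel lines, meeting at angle $\pi/3$. The angle sum of a polygon shows that the theory is graded, with $\deg X=\deg Y=\deg Z=1/3$ and $\deg x=\deg y=\deg z=2/3$. In particular $c$ is a constant, and $\ks$ sends the unit and the twisted sectors to polynomials of degree at most two.

The sign of $c$ depends on the order of the generators. We choose the order for which the minimal triangle counts $+1$. Put $\eta=q\prod_{k\ge1}(1-q^{24k})$.

\begin{lemma}\label{lem:c}
We have $c=\sum_{k\in\Z}(-1)^kq^{(6k+1)^2}=\eta$.
\end{lemma}
\begin{proof}
The count is the one in \cite{CLS}. Since $c$ is constant, we may set $b=0$. Lines bound no bigons, so $c$ is the signed count of the triangles that contribute $\bar Z$ to the product of $X$ and $Y$.

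Fix a lift of the output corner. The lines cut each other into edges of equal length, and six consecutive edges cover $\LL$ once. So the triangles are the dilates of the minimal one by the factors $6k+1$, $k\in\Z$. They have weight $q^{(6k+1)^2}$.

Changing $k$ by one changes each of the three sides by a circuit of $\LL$. This reverses the sign, because the spin structure is nontrivial. For $k<0$ the sides run against their direction for $k=0$, which in Seidel's sign rule \cite{Se} contributes $(-1)^{|X|+|Y|+|\bar Z|}=1$. This proves the first equality. The second is Euler's pentagonal number theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for $\PP^1_{3,3,3}$]
By Corollary \ref{cor:open} it is enough to prove \eqref{eq:trace}. The residue vanishes in degree at most two, so only $v=pt$ remains. The Jacobian relations give $x^3-y^3+z^3=-(\psi/\phi)\,xyz$. Therefore, in $J$,
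\begin{align*}
\ks(pt)&=\frac{\phi\dot\psi-\psi\dot\phi}{8\phi}\,xyz,\\
\det\Hess W&=(2\psi^3-216\phi^3)\,xyz-6\phi\psi^2(x^3-y^3+z^3)=8(\psi^3-27\phi^3)\,xyz.
\end{align*}
The residue of the Hessian determinant is $\dim J=8$ \cite[Chapter 5]{GH}. Hence, by Lemma \ref{lem:c} and Proposition \ref{prop:eta},
\[ \Res\big(c^2\ks(pt)\,dx\,dy\,dz\big)=\frac{c^2\,(\phi\dot\psi-\psi\dot\phi)}{8\,\phi\,(\psi^3-27\phi^3)}=-\frac{\eta^2\cdot\eta^{10}}{\eta^{12}}=-1.\qedhere \]
\end{proof}

\appendix
\section{Mirror identity}
The two identities below are classical. The first is a cubic identity of the kind treated in \cite{BBG}, and the second is Winquist's formula for $\eta^{10}$ \cite{Wi}. We include proofs. The $\eta$-expressions for $\phi$ and $\psi$ were noticed by Lau-Zhou \cite{LZ}, and the Wronskian argument is a standard one (cf.\ \cite{Mi}).

\begin{prop}\label{prop:eta}
We have $\phi\,(\psi^3-27\phi^3)=\eta^{12}$ and $\phi\dot\psi-\psi\dot\phi=-8\eta^{10}$.
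\end{prop}
\begin{proof}
Put $q=e^{2\pi it/24}$, $g=\eta(3t)^3$ and $h=\eta(t/3)^3$. Jacobi's identity reads
\[ h=q\prod_{k\ge1}(1-q^{8k})^3=\sum_{m\ge0}(-1)^m(2m+1)q^{(2m+1)^2}. \]
Replacing $q$ by $q^9$ gives $g=-\phi$. Separating the terms with $3\mid 2m+1$ gives $h=3\phi-\psi$.

If $\zeta^3=1$, the substitution $q\mapsto\zeta q$ fixes $\phi$ and multiplies $\psi$ by $\zeta$. Multiplying the three resulting expressions for $h$, we get
\[ 27\phi^3-\psi^3=q^3\prod_{3\nmid k}(1-q^{24k})^3\prod_{k\ge1}(1-q^{24k})^9=\eta^{12}/g. \]
This is the first identity.

Let $w=\phi\dot\psi-\psi\dot\phi=g\dot h-h\dot g$. Its leading term is $-8q^{10}$, and all its exponents are $10$ modulo $24$. So $w/\eta^{10}$ is a power series in $e^{2\pi it}$ with constant term $-8$, and it is holomorphic on the upper half plane. From $\eta(-1/t)=\sqrt{-it}\,\eta(t)$ we obtain
\[ g(-1/t)=(-it/3)^{3/2}h(t),\qquad h(-1/t)=(-3it)^{3/2}g(t). \]
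Hence $w(-1/t)=-t^2(-it)^3w(t)=(-it)^5w(t)$, which is how $\eta^{10}$ transforms. So $w/\eta^{10}$ is a modular form of weight zero for $SL_2(\Z)$, and is constant.
\end{proof}

\end{document}
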